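# Bifurcation into spectral gaps without growth, sign or Ambrosetti–Rabinowitz conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bifurcation from the upper end of any spectral gap of a periodic Schrödinger operator under two local hypotheses: $f(x,t)=o(t)$, and a lower bound on the primitive of $f$ whose coefficient may change sign. Troestler's rates are shown to be optimal at nondegenerate band edges and are strictly improved at degenerate ones. At nondegenerate edges, the sign of a Bloch-wave average decides whether small solutions exist for a sign-changing power nonlinearity. We also answer both open questions in Troestler's paper in the negative.

## 1. Introduction

Let $V\in L^\infty(\mathbb R^N)$ be real and $\mathbb Z^N$-periodic. Let $(a,b)$, with $-\infty\le a<b$, be a spectral gap of $H=-\Delta+V$. We study
$$Hu-\lambda u=f(x,u),\qquad u\in H^1(\mathbb R^N)\setminus\{0\},\tag{1}$$
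where $f$ is $\mathbb Z^N$-periodic in $x$. Write $|\cdot|_p$ for the $L^p$ norm, $2^*=2N/(N-2)_+$, and
$$\varepsilon=b-\lambda,\quad F(x,t)=\int_0^tf(x,s)\,ds,\quad G=\tfrac12tf-F,\quad E_\lambda(u)=\tfrac12\langle(H-\lambda)u,u\rangle-\int F(x,u).$$

### Known results

Bifurcation from $b$ was studied by Heinz, Küpper and Stuart [HKS] and by Buffoni and Jeanjean [BJ]; see [Stu]. Troestler [T] removed the convexity assumption of this earlier theory. His hypotheses are the following.

**(T)** $f$ is continuous, $f=o(t)$ at $0$ uniformly in $x$, and $|f|\le C(1+|t|^{p-1})$ with $2<p<2^*$. The Ambrosetti–Rabinowitz condition $0\le\alpha F\le tf$ holds for all $t$, with $\alpha>2$. Moreover $\liminf_{|t|\to\infty}\min_xF>0$, and $F\ge B(x)|t|^\beta$ near $t=0$, where $\beta<2^*$ and $0\le B\not\equiv0$ is bounded and periodic.

He obtains solutions with
$$E_\lambda(u_\lambda)=O(\varepsilon^{\beta/(\beta-2)-N/2}),\qquad \|u_\lambda\|_{H^1}=O(\varepsilon^{1/(\beta-2)-N/4}).$$
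Both estimates are proved there for $\beta<2+4/N$. He asks whether the branch is continuous, and whether all solutions blow up as $\lambda\to a$.

Giacomoni and Jeanjean [GJ] obtain a bifurcating sequence under local hypotheses. They use a Lyapunov–Schmidt reduction, which is not available for merely continuous $f$. Precise asymptotics are known for special powers under symmetry and nondegeneracy assumptions [IW, DU].

Pankov [P] raised the existence problem for nonlinearities whose sign changes with $x$. In dimension one, the role of an effective cubic coefficient is known from envelope reductions; see [BP] and its references. Linking methods for sign-changing $f$, as in [CWX, Bi], address competing powers of $u$. At $\lambda=a$, Bartsch–Ding [BD] and Mederski [M] construct solutions in a space larger than $H^1$.

### New results

Let $H(k)=(-i\nabla+k)^2+V$ act on $L^2(\mathbb R^N/\mathbb Z^N)$, and put
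$$\mathcal K=\{k\in\mathbb R^N/2\pi\mathbb Z^N:\ b\in\sigma(H(k))\}.$$
Let $\mathcal W$ be the space of *edge waves*: real parts of finite sums $\sum e^{ik_j\cdot x}p_j(x)$ with $H(k_j)p_j=bp_j$. We write $\mathfrak M$ for the mean value over $\mathbb R^N$.

Call $b$ *nondegenerate* if $\mathcal K$ is finite and $\operatorname{dist}(b,\sigma(H(k)))\ge c\operatorname{dist}(k,\mathcal K)^2$ for all $k$. This holds when $N=1$, at the bottom of the spectrum [KiS], and, by a recent theorem of Tao and Yang [TY], at all edges for a residual set of potentials.

Our hypotheses are:

**(A1)** $f$ is a periodic Carathéodory function on $\mathbb R^N\times[-\delta_0,\delta_0]$, and $f=o(t)$ uniformly in $x$.

**(A2)** $F(x,t)\ge B(x)|t|^\beta$ for $|t|\le\delta_0$, where $\beta>2$, $B$ is bounded and periodic, and $\mathfrak M(B|\Psi|^\beta)>0$ for some $\Psi\in\mathcal W$.

The function $B$ may change sign. The condition on the mean is automatic if $0\le B\not\equiv0$. We decrease $\delta_0$ so that $|f|\le|t|$, and call a solution of (1) *small* if $|u|_\infty\le\delta_0$. Put
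$$d=\begin{cases}N-\frac12&\text{if $b$ is degenerate and }B\ge0,\\ N&\text{otherwise,}\end{cases}\qquad\theta=\frac\beta{\beta-2}-\frac d2 .$$
Thus $\theta>1$ means $\beta<2+4/d$, and $\theta>0$ whenever $\beta<2^*$.

**Theorem 1.** *Assume (A1), (A2) and $\theta>0$.*

*(a) There are $C,m_0>0$ such that, for small $\varepsilon$ and $0<m\le m_0$,*
$$\operatorname{meas}\{\lambda\in(b-\varepsilon,b):\ (1)\text{ has no small solution with }\|u\|_{H^1}^2\le m\}\le C\varepsilon^\theta/m .$$
*In particular, $b$ is a bifurcation point in $H^1$ if $\beta<2+4/d$. It is also one whenever (A1) holds and $F/|t|^{2+4/N}\to+\infty$ uniformly as $t\to0$.*

*(b) Suppose that $G\ge0$, and that $G(x,t)>0$ for $0<|t|\le\delta_0$ and all $x$ in a set $\omega$ of positive measure. Then for every $\lambda<b$ near $b$ there is a small solution with $0<E_\lambda(u_\lambda)\le C\varepsilon^\theta$, and $|u_\lambda|_\infty\to0$ as $\lambda\to b$.*

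*(c) If $0\le\alpha F\le tf$ for $|t|\le\delta_0$, with $\alpha>2$, then (b) applies and $\|u_\lambda\|_{H^1}^2\le C\varepsilon^{\theta-1}$.*

Part (c) contains the estimates of [T], with no hypothesis on $f$ away from $t=0$ and with better exponents at degenerate edges. Part (a) needs neither a sign condition nor an Ambrosetti–Rabinowitz condition. For $\theta>1$ and $m=K\varepsilon^{\theta-1}$, it gives the same $H^1$ rate outside a proportion $C/K$ of the frequencies.

**Theorem 2.** *Let $b$ be nondegenerate and $2<\beta<2^*$. Assume (A1) and $|f|\le C|t|^{\beta-1}$.*

*(a) For small $\varepsilon$, every small solution satisfies $|u|_2^2\ge c\varepsilon^{\theta-1}$ if $\beta\le2+4/N$. It satisfies $E_\lambda(u)\ge c\varepsilon^\theta$ if the hypothesis of Theorem 1(c) holds.*

*Suppose further that $f=B(x)|t|^{\beta-2}t+o(|t|^{\beta-1})$ uniformly in $x$, with $B$ of arbitrary sign.*

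*(b) If $\mathfrak M(B|\Psi|^\beta)>0$ for some $\Psi\in\mathcal W$, then for every $\lambda<b$ near $b$ there is a solution with*
$$E_\lambda(u_\lambda)\asymp\varepsilon^\theta,\qquad\|u_\lambda\|_{H^1}^2\asymp\varepsilon^{\theta-1},\qquad|u_\lambda|_\infty\to0 .$$

*(c) If $\mathfrak M(B|\Psi|^\beta)<0$ for all $\Psi\in\mathcal W\setminus\{0\}$, then for some $r>0$ there is no solution with $0<\varepsilon<r$ and $|u|_\infty<r$.*

So for $f=|t|^{\beta-2}t$, Troestler's exponents are optimal exactly when $b$ is nondegenerate. At such an edge, $f=O(|t|^{1+4/N})$ excludes $H^1$-bifurcation of small solutions, which matches the last assertion of Theorem 1(a).

Parts (b) and (c) settle Pankov's problem for small solutions near nondegenerate edges, in every dimension and without symmetry. We do not treat the borderline case in which the largest normalized mean is zero.

**Theorem 3.** *Let $N=1$ and $V\equiv1$, so that $(a,b)=(-\infty,1)$.*

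*(a) There is an $f$ satisfying (A1), (A2) with $\beta=4$, and $G\ge0$, such that (1) has no solution along a sequence $\lambda_j\uparrow b$.*

*(b) There is a $C^\infty$ function $f$ satisfying (T) with $\beta=4$ such that $\sup\lambda<b$ on every connected set of solutions $(\lambda,u)$ in $(-\infty,b)\times(H^1\setminus\{0\})$.*

Thus the exceptional set in Theorem 1(a) cannot be removed, and under (T) there need not be any continuous bifurcating branch.

**Theorem 4.** *Assume (T), $\beta<2+4/N$ and $a>-\infty$. There is a constant $C$ such that for every $\lambda\in[a,b)$, including $\lambda=a$, problem (1) has a solution with $\|u\|_{H^1}\le C$.*

We use modulated Bloch waves as in [HKS], periodic approximation as in [P], and Struwe's monotonicity trick [Str]. The use of that trick in the parameter $\lambda$ to prove bifurcation comes from [J, GJ].

## 2. Preliminaries

Put $L=H-b$ and $Q=[0,1]^N$. Fix $\ell\in(0,1]$ with $\sigma(L)\cap(-\ell,0)=\emptyset$, and let $0<\varepsilon\le\ell/2$.

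We work on $\mathbb R^N$ or on $\mathbb T_n=\mathbb R^N/n\mathbb Z^N$, with constants independent of $n$. The spectrum of $L$ on $\mathbb T_n$ is contained in $\sigma(L)$. Write $H^1=Y\oplus Z$ for the spectral splitting corresponding to $(-\infty,-\ell]$ and $[0,\infty)$. On $\mathbb T_n$, the space $Y$ is finite dimensional. Set
$$q_\mu(u)=\langle(L+\mu)u,u\rangle,\qquad\|u\|_\mu^2=\langle(|L|+\mu)u,u\rangle .$$
For $s\in\sigma(L)$ we have $\frac13(|s|+\varepsilon)\le|s+\varepsilon|\le(s+\varepsilon)+\frac4\ell(s+\varepsilon)^2$. Hence, for $y\in Y$, $z\in Z$ and $u\in H^2$,
$$\|y+z\|_\varepsilon^2\le3\big(q_\varepsilon(z)-q_\varepsilon(y)\big),\qquad\ell|y|_2^2\le\|y\|_\varepsilon^2,\tag{2}$$
$$\varepsilon|u|_2^2\le\|u\|_\varepsilon^2\le3q_\varepsilon(u)+\tfrac{12}\ell|(L+\varepsilon)u|_2^2 .\tag{3}$$

We use two standard facts about functions satisfying $|\Delta u|\le C_0|u|$.

**(E)** Local $C^{1,1/2}$ norms are bounded by local $L^2$ norms. In particular $|u|_\infty\le C|u|_p$ for $p\ge2$, and uniformly bounded families are precompact in $C^1_{\rm loc}$. Also $\|u\|_{H^2}\le C|u|_2$.

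**(U)** If $u\not\equiv0$, then $u\ne0$ almost everywhere. This follows from strong unique continuation; see [FG].

Let $\Psi\in\mathcal W$ and $\varphi\in L^1$. As positive definite matrices $A$ tend to $0$,
$$\det A\int B|\Psi|^\beta\varphi(Ax)\,dx\to\mathfrak M(B|\Psi|^\beta)\int\varphi .\tag{4}$$
To see this, reduce by density to $\varphi\in C_c$. Approximate the almost periodic function $|\Psi|^\beta$ uniformly, and $B$ in $L^1(Q)$, by trigonometric polynomials. Then apply the Riemann–Lebesgue lemma.

If $0\le B\not\equiv0$ and $\Psi\ne0$, the almost periodic function $j\mapsto\int_{j+Q}B|\Psi|^\beta$ on $\mathbb Z^N$ is positive by (U). Therefore $\mathfrak M(B|\Psi|^\beta)>0$.

**Lemma 5.** *Under (A2), for small $\varepsilon$ there is a real, compactly supported $w\in H^2(\mathbb R^N)$ with*
$$|w|_\infty\le C,\quad q_\varepsilon(w)\le C\varepsilon^{1-d/2},\quad|(L+\varepsilon)w|_2^2\le C\varepsilon^{1-d/2},\quad\int B|w|^\beta\ge c\varepsilon^{-d/2}.$$

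*Proof.* If $d=N$, take $w=\chi_\varepsilon\Psi$, where $\chi_\varepsilon(x)=\chi(\sqrt\varepsilon x)$ and $0\ne\chi\in C_c^\infty$. Both $\Psi$ and $\nabla\Psi$ are bounded, and
$$Lw=-2\nabla\chi_\varepsilon\cdot\nabla\Psi-\Psi\Delta\chi_\varepsilon,\qquad q_0(w)=\int|\nabla\chi_\varepsilon|^2\Psi^2 .$$
The claims follow from these identities and (4).

Now let $b$ be degenerate and $B\ge0$. There are $k_0\in\mathcal K$ and $0\ne\xi_j\to0$ with
$$\operatorname{dist}(b,\sigma(H(k_0+\xi_j)))=o(|\xi_j|^2).$$
(If $\mathcal K$ is infinite, take an accumulation point.) For small $\xi$, choose a smooth family of isometries $U(\xi)$ from some $\mathbb C^r$ onto the spectral subspace of $H(k_0+\xi)$ belonging to the eigenvalues near $b$.

The matrix $T(\xi)=U(\xi)^*(H(k_0+\xi)-b)U(\xi)$ is smooth, with $T(0)=0$. Because of the gap, $0\le T\le1$ near $0$. Thus $T(\xi)=T_2(\xi)+O(|\xi|^3)$, with $T_2\ge0$ quadratic. Passing to a limit along $\xi_j$, we find unit vectors $e\in\mathbb R^N$ and $v\in\mathbb C^r$ with $\langle T_2(e)v,v\rangle=0$.

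The function $m(\xi)=\langle T(\xi)v,v\rangle$ is nonnegative, and its Hessian at $0$ annihilates $e$. Hence $\nabla m(se)=O(s^2)$ and, by nonnegativity, $m(se)=O(s^4)$. Taylor's formula gives
$$m(se+\xi')\le C(s^4+|\xi'|^2)\qquad(\xi'\perp e).$$

Let $A$ act as $\varepsilon^{1/4}$ on $e$ and as $\varepsilon^{1/2}$ on $e^\perp$, so that $\det A=\varepsilon^{d/2}$. For a real even function $0\ne\phi\in C_c^\infty$, put
$$W(x)=\int\phi(\zeta)\,e^{i(k_0+A\zeta)\cdot x}\,(U(A\zeta)v)(x)\,d\zeta .$$
By (E), $|W|_\infty\le C$. On the support of $\phi$ we have $m(A\zeta)\le C\varepsilon$. The Floquet–Plancherel identity therefore gives
$$|(L+\varepsilon)W|_2^2\le2\|W\|_\varepsilon^2\le C\varepsilon^{1-d/2}.$$
It also gives $W=\chi(Ax)\psi+W_1$, where
$$\chi(y)=\int\phi(\zeta)e^{i\zeta\cdot y}d\zeta\in\mathbb R,\qquad\psi=e^{ik_0\cdot x}U(0)v,\qquad|W_1|_2^2=o(\varepsilon^{-d/2}).$$
Since $W_1$ is uniformly bounded, $|W_1|_\beta^\beta=o(\varepsilon^{-d/2})$.

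Replacing $v$ by $iv$ if necessary, we have $\operatorname{Re}\psi\neq0$. By (4), $\operatorname{Re}W$ satisfies all four estimates. Cut it off at a sufficiently large radius. ∎

## 3. A minimax construction on tori

Assume (A1) and (A2). Put $\eta=\ell/24$, and choose $\delta\le\delta_0$ with $|f|\le\eta|t|$ for $|t|\le\delta$. Define
$$\tilde f(x,t)=f(x,t)\quad(|t|\le\delta),\qquad\tilde f(x,t)=\frac{f(x,\pm\delta)}{\pm\delta}\,t\quad(\pm t\ge\delta).$$
Let $\tilde F$ and $\tilde G$ be the associated functions. Then $|\tilde f|\le\eta|t|$ everywhere, and $\tilde G(x,t)=G(x,\pm\delta)$ for $\pm t\ge\delta$.

The next inequality takes the place of both convexity and positivity of $F$.

**Lemma 6.** *For each $\tau>0$ there is $t_0>0$ such that*
$$\tilde F(x,t+y)\ge(B(x)-\tau)|t|^\beta-\eta y^2\qquad(|t|\le t_0,\ y\in\mathbb R).$$

*Proof.* Choose $\rho\in(0,1)$ with $|B|_\infty\big||1+s|^\beta-1\big|\le\tau$ for $|s|\le\rho$. Take $t_0\le\delta/4$ with $(4^\beta+1)|B|_\infty t_0^{\beta-2}\le\eta\rho^2$.

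- If $|y|\le\rho|t|$, the claim follows from (A2).
- If $\rho|t|\le|y|\le3|t|$, then $\tilde F(x,t+y)\ge-4^\beta|B|_\infty|t|^\beta\ge B|t|^\beta-\eta y^2$.
- If $|y|\ge3|t|$, then $\tilde F(x,t+y)\ge-\frac\eta2(t+y)^2\ge-\frac89\eta y^2$, while $B|t|^\beta\le\eta t^2\le\frac19\eta y^2$. ∎

Fix a small $\varepsilon$. On $H^1(\mathbb T_n)$ consider the $C^1$ functionals
$$J_\mu(u)=\tfrac12q_\mu(u)-\int\tilde F(x,u),\qquad0<\mu\le\varepsilon .$$
Their critical points solve
$$(L+\mu)u=\tilde f(x,u).\tag{5}$$
By Rellich's theorem, their bounded Palais–Smale sequences are precompact.

For large $n$, regard the function $w$ of Lemma 5 as a function on $\mathbb T_n$. By (3), $\|w\|_\varepsilon^2\le C\varepsilon^{1-d/2}$ and $|w|_\beta^\beta\le C\varepsilon^{-d/2}$.

Also $w\notin Y$. Otherwise each eigenfunction component of $w$ would be a polynomial in $L$ applied to $w$. It would then vanish on an open set, hence identically by (U).

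Apply Lemma 6 with a small fixed $\tau$, and use (2). For $y\in Y$ and $0\le s\le t_0/|w|_\infty$,
$$\begin{aligned}J_\varepsilon(y+sw)&\le-\tfrac16\|y\|_\varepsilon^2+s\|w\|_\varepsilon\|y\|_\varepsilon+\tfrac12s^2\|w\|_\varepsilon^2+\eta|y|_2^2-s^\beta\!\int(B-\tau)|w|^\beta\\&\le-\tfrac1{12}\|y\|_\varepsilon^2+\varepsilon^{-d/2}(C_1\varepsilon s^2-c_1s^\beta).\end{aligned}$$
Put $C_2=C_1(C_1/c_1)^{2/(\beta-2)}$ and
$$M=\{y+sw:\ y\in Y,\ \|y\|_\varepsilon^2\le12C_2\varepsilon^\theta,\ 0\le s\le(C_1\varepsilon/c_1)^{1/(\beta-2)}\}.$$
Let $\partial M$ be its boundary in $Y\oplus\mathbb Rw$. Since $J_\mu\le J_\varepsilon$, for small $\varepsilon$ we get
$$J_\mu\le0\ \text{ on }\partial M,\qquad J_\mu\le C_2\varepsilon^\theta\ \text{ and }\ \|u\|_\varepsilon^2\le C\varepsilon^\theta\ \text{ on }M.\tag{6}$$

Let $\Gamma$ be the set of continuous maps $M\to H^1(\mathbb T_n)$ that fix $\partial M$ pointwise. By (A1), $J_\mu$ has a positive infimum on every sufficiently small sphere about $0$ in $Z$. The image of each $\gamma\in\Gamma$ meets such a sphere, by the degree argument of Rabinowitz's linking theorem [W, Chapter 2]. Thus
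$$c_n(\mu):=\inf_{\gamma\in\Gamma}\max_MJ_\mu\circ\gamma\in(0,C_2\varepsilon^\theta].$$
The function $c_n$ is nondecreasing on $(0,\varepsilon]$.

**Lemma 7.** *If $c_n$ is differentiable at $\mu\in(0,\varepsilon)$, then $J_\mu$ has a critical point at level $c_n(\mu)$ with $|u|_2^2\le2c_n'(\mu)$.*

*Proof.* Write $c=c_n$, and let $\rho'>\rho>\sqrt{2c'(\mu)}$. For small $h>0$ choose $\gamma_h\in\Gamma$ with $\max J_{\mu+h}\circ\gamma_h\le c(\mu+h)+h^2$. Then $\max J_\mu\circ\gamma_h\to c(\mu)$. If $u\in\gamma_h(M)$ and $J_\mu(u)\ge c(\mu)-h^2$, then
$$|u|_2^2=\frac2h\big(J_{\mu+h}(u)-J_\mu(u)\big)\le2\,\frac{c(\mu+h)-c(\mu)}h+4h<\rho^2 .$$

Suppose that $\{|u|_2\le\rho'\}$ contains no Palais–Smale sequence at level $c(\mu)$. The deformation lemma [W, Lemma 2.3] then gives $\tau>0$ and a continuous map that does not increase $J_\mu$, fixes $\{J_\mu\le0\}$, and sends $\{|u|_2\le\rho,\ J_\mu\le c(\mu)+\tau\}$ into $\{J_\mu\le c(\mu)-\tau\}$. Composing it with $\gamma_h$ contradicts the definition of $c(\mu)$.

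So such a sequence exists. It is bounded in $H^1$, because $|\nabla u|_2^2\le2J_\mu(u)+C|u|_2^2$. It therefore yields a critical point with $|u|_2\le\rho'$. Let $\rho'\downarrow\sqrt{2c'(\mu)}$ and use compactness again. ∎

**Lemma 8.** *Let $u_n\ne0$ solve (5) on $\mathbb T_n$ with parameter $\mu_n\le\ell/2$, along a sequence $n\to\infty$. Suppose that $\mu_n\to\mu>0$ and $|u_n|_\infty$ is bounded. After integer translations, a subsequence converges in $C^1_{\rm loc}$ to a nonzero bounded solution of (5) on $\mathbb R^N$.*

*Proof.* The spectral theorem gives $\mu_n|u_n|_2\le|\tilde f(\cdot,u_n)|_2$. By (A1), $|u_n|_\infty$ is therefore bounded away from zero. Translate a maximum point of $|u_n|$ into $Q$ and use (E). ∎

By Fatou's lemma, upper bounds for integrals of nonnegative functions of $u_n$ over $\mathbb T_n$ pass to this limit.

## 4. Proof of Theorem 1

**(a)** Let $D(\mu)=\liminf_nc_n'(\mu)$, which is defined for almost every $\mu$. Monotonicity and Fatou's lemma give
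$$\int_0^\varepsilon D(\mu)\,d\mu\le C_2\varepsilon^\theta .$$
By Lemmas 7 and 8 and (E), for almost every $\mu\in(0,\varepsilon)$ equation (5) has a nonzero solution on $\mathbb R^N$ with
$$\|u\|_{H^1}^2+|u|_\infty^2\le C_3D(\mu).$$
If $C_3D(\mu)\le m\le m_0:=\delta^2$, this is a small solution of (1) with $\lambda=b-\mu$. By Chebyshev's inequality, the remaining $\mu$ have measure at most $C_2C_3\varepsilon^\theta/m$.

Now suppose that $F/|t|^{2+4/N}\to+\infty$. Keep the truncation fixed, and use $\beta=2+4/N$ and the first test function of Lemma 5, so that $\theta=1$. Lemma 6 holds with any constant $B=\kappa$, after decreasing $t_0$. This makes $c_1$ proportional to $\kappa$, so $C_2=O(\kappa^{-N/2})$. For each fixed $m$ the exceptional set therefore has measure $o(\varepsilon)$, and $b$ is a bifurcation point.

**(b)** *Step 1: small energy forces small amplitude.* We claim that for each $r>0$ there is $\kappa(r)>0$ with the following property. Every solution $v$ of (5) on any $\mathbb T_n$, with $0<\mu\le\ell/2$ and $|v|_\infty\ge r$, satisfies $\int\tilde G(x,v)\ge\kappa(r)$.

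Otherwise, take such solutions $v_j$ with $\int\tilde G(x,v_j)\to0$, translated so that $|v_j|$ attains its maximum in $Q$. By (E), a subsequence of $v_j/|v_j|_\infty$ converges locally uniformly to some $v\not\equiv0$ with $|\Delta v|\le C|v|$. By (U), $\liminf|v_j(x)|>0$ almost everywhere.

For almost every $x\in\omega$, the function $\tilde G(x,\cdot)$ has a positive infimum outside each neighbourhood of $0$. We may take $\omega$ periodic. Fatou's lemma then gives $\liminf\int_Q\tilde G(x,v_j)>0$, a contradiction.

*Step 2: a bounded solution.* Choose points $\mu_n\to\varepsilon$ at which $c_n$ is differentiable. The critical points of Lemma 7 satisfy
$$\int\tilde G(x,u_n)=c_n(\mu_n)\le C_2\varepsilon^\theta .$$
By Step 1, $|u_n|_\infty\le r(\varepsilon)$, where $r(\varepsilon)\to0$ as $\varepsilon\to0$. For small $\varepsilon$, Lemma 8 gives $u\not\equiv0$ with
$$(L+\varepsilon)u=f(x,u),\qquad|u|_\infty\le r(\varepsilon),\qquad\int G(x,u)\le C_2\varepsilon^\theta .$$

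*Step 3: $u\in H^1$.* Any limit $v$ of integer translates of $u$ going to infinity satisfies $\int_QG(x,v)=0$, and so vanishes by (U). Hence $u(x)\to0$ at infinity, and $|f(x,u)|\le\frac\varepsilon2|u|$ outside a ball.

Let $\rho(x)=\exp(-\tau\sqrt{1+|x|^2})$ with $0<\tau\le1$. Then $|\nabla\rho|+|\Delta\rho|\le C\tau\rho$, and (E) gives $|\rho\nabla u|_2\le C|\rho u|_2$. Therefore
$$\varepsilon|\rho u|_2\le|(L+\varepsilon)(\rho u)|_2\le C_u+(\tfrac\varepsilon2+C\tau)|\rho u|_2 ,$$
with $C_u$ independent of $\tau$. Letting $\tau\to0$ gives $u\in L^2$, and hence $u\in H^2$. Finally $E_\lambda(u)=\int G(x,u)$, which is positive by (U).

**(c)** We have $G\ge(\frac\alpha2-1)F\ge0$, so (b) applies with $\omega=\{B>0\}$. Also $f^2\le tf\le CG$. By (3),
$$\varepsilon|u|_2^2\le\|u\|_\varepsilon^2\le C\int G(x,u)=CE_\lambda(u).\tag{7}$$
Now use (E). ∎

## 5. Proof of Theorem 2

In this section $b$ is nondegenerate. Put $\theta_p=\frac p{p-2}-\frac N2$, so that $\theta=\theta_\beta$.

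**Lemma 9.** *Let $2<p<2^*$ and $0<\mu\le3$. On $\mathbb R^N$, and on $\mathbb T_n$ for $n\ge\mu^{-1/2}$,*
$$|u|_p^p\le C\mu^{-\theta_p(p-2)/2}\|u\|_\mu^p .$$

*Proof.* Let $v$ lie in the spectral subspace of $L$ for $[0,\nu]$, where $\mu\le\nu\le6$. Its Bloch expansion involves boundedly many bands, whose normalized eigenfunctions are uniformly bounded by (E).

By nondegeneracy, only quasimomenta within $C\sqrt\nu$ of $\mathcal K$ occur. These make up a proportion at most $C\nu^{N/2}$ of the Brillouin zone. The same holds for the grid $\frac{2\pi}n\mathbb Z^N$, since $n\sqrt\nu\ge1$. Cauchy–Schwarz gives $|v|_\infty\le C\nu^{N/4}|v|_2$, and therefore
$$|v|_p\le C\nu^{s/2}|v|_2,\qquad s=N(\tfrac12-\tfrac1p)<1 .$$

Split $u$ into spectral pieces $u_0$ on $[0,\mu]$, $u_j$ on $(2^{j-1}\mu,2^j\mu]$ for $j\ge1$ with $2^j\mu\le6$, and a remainder. We have $|u_j|_2\le C(2^j\mu)^{-1/2}\|u\|_\mu$. The remainder has $H^1$ norm at most $C\|u\|_\mu$. Summing gives $|u|_p\le C\mu^{(s-1)/2}\|u\|_\mu$, and $p(1-s)=\theta_p(p-2)$. ∎

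**(a)** For a small solution, (3) gives
$$\|u\|_\varepsilon^2\le C|u|_\beta^\beta.\tag{8}$$
Put $\mu=\|u\|_\varepsilon^2/|u|_2^2$. Then $\varepsilon\le\mu\le3$, because $\|u\|_\varepsilon^2\le3|(L+\varepsilon)u|_2|u|_2$. Also $\|u\|_\mu^2\le2\|u\|_\varepsilon^2$. So (8) and Lemma 9 yield
$$\|u\|_\varepsilon^2\ge c\mu^\theta,\qquad|u|_2^2\ge c\mu^{\theta-1}.\tag{9}$$
The two claims follow from $\mu\ge\varepsilon$ and (7).

**(b)** Condition (A2) holds on a smaller interval with coefficient $B/\beta-\tau$, for small $\tau>0$. So Section 3 applies. Write $\Lambda=\varepsilon^\theta$ and $J=J_\varepsilon$, and measure $J'$ in the norm dual to $\|\cdot\|_\varepsilon$.

*Step 1: the error terms.* Fix $p$ with $\beta<p<\min\{2^*,2\beta-2\}$. For every $\tau>0$,
$$\tilde f^2\le C|t|^p,\qquad|t\tilde f-\beta\tilde F|\le\tau|t|^\beta+C_\tau|t|^p .$$
Fix $K$, and let $\mathcal B$ be the ball $\|u\|_\varepsilon\le K\sqrt\Lambda$. On $\mathcal B$, Lemma 9 gives $|u|_\beta^\beta\le CK^\beta\Lambda$. Since $\theta_p<\theta$, it also gives $|u|_p^p=o(\Lambda)$ as $\varepsilon\to0$. Hence
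$$\int|u\tilde f(x,u)-\beta\tilde F(x,u)|+\int\tilde f(x,u)^2=o(\Lambda)\quad\text{on }\mathcal B.\tag{10}$$
This holds on $\mathbb R^N$, and uniformly on $\mathbb T_n$ for $n\ge\varepsilon^{-1/2}$.

*Step 2: an annulus with large gradient.* For $u=y+z$ we have
$$(\tfrac\beta2-1)q_\varepsilon(u)=\beta J(u)-J'(u)u+\int(\beta\tilde F-u\tilde f),\qquad q_\varepsilon(y)=J'(u)y+\int\tilde f\,y .\tag{11}$$
Suppose that $u\in\mathcal B$, $J(u)\le C_2\Lambda$ and $\|J'(u)\|\le\sqrt\Lambda$. Then (2), (10) and (11) give
$$\|u\|_\varepsilon^2\le3\big(q_\varepsilon(u)-2q_\varepsilon(y)\big)\le C\big(\Lambda+\sqrt\Lambda\,\|u\|_\varepsilon\big)+o(\Lambda).$$
Thus $\|u\|_\varepsilon\le K_0\sqrt\Lambda$ for $\varepsilon\le\varepsilon(K)$, where $K_0$ does not depend on $K$. By (6), we can enlarge $K_0$ so that this smaller ball contains $M$. Now fix $K=K_0+2C_2+1$.

*Step 3: a critical point in $\mathcal B$.* Suppose that $J$ has no nonzero critical point in $\mathcal B\subset H^1(\mathbb T_n)$. Put $c=c_n(\varepsilon)>0$. By compactness, $\|J'\|\ge\nu>0$ on $\mathcal B\cap\{J\ge c/2\}$.

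A partition of unity gives a locally Lipschitz vector field $X$ such that:

- $\|X\|_\varepsilon\le1$ and $J'X\ge0$ everywhere;
- $X=0$ on $\{J\le0\}$;
- $J'X\ge\frac12\|J'\|$ on $\mathcal B\cap\{J\ge c/2\}$.

Follow the flow $\dot u=-X(u)$ from $M$. While $J\ge c/2$, a trajectory cannot leave $\mathcal B$. Indeed, by Step 2, crossing the annulus would lower $J$ by at least $\frac12(K-K_0)\Lambda>C_2\Lambda$. So at time $2C_2\Lambda/\nu$, all of $M$ has been moved into $\{J\le c/2\}$, while $\partial M$ has stayed fixed. This contradicts the definition of $c$.

*Step 4: the limit.* The resulting critical points satisfy
$$\varepsilon|u_n|_2^2+|u_n|_\beta^\beta\le C\Lambda,\qquad|u_n|_\infty\le C\Lambda^{1/\beta}.$$
Lemma 8 gives a solution $u$ of (1) with the same bounds. By (8), $\|u\|_\varepsilon^2\le C\Lambda$. Then (9) forces $\mu\asymp\varepsilon$, $\|u\|_\varepsilon^2\asymp\Lambda$ and $|u|_2^2\asymp\varepsilon^{\theta-1}$. By (3) and (10), $q_\varepsilon(u)\asymp\Lambda$. Finally, (10) and (11) give $E_\lambda(u)\asymp\Lambda$.

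**(c)** The space $\mathcal W$ is finite dimensional and invariant under integer translations. By (4) and compactness of its unit sphere, there are $c>0$ and a cube $Q_R=[0,R]^N$, with $R\in\mathbb N$, such that
$$\int_{j+Q_R}(B+2c)|\Psi|^\beta\le0\qquad(\Psi\in\mathcal W,\ j\in\mathbb Z^N).$$
On $j+Q_R$ write $u=\Psi_j+r_j$, where $\Psi_j$ is the $L^2(j+Q_R)$-projection of $u$ onto $\mathcal W$. Then $|r_j|_\infty\le C|u|_\infty$. We claim that
$$\sum_j\int_{j+Q_R}r_j^2\le C\langle|L|u,u\rangle.\tag{12}$$

By Plancherel's identity in $j$, it suffices to show, for periodic $p$ and uniformly in $k$, that
$$\operatorname{dist}_{L^2(Q_R)}(e^{ik\cdot x}p,\ \mathcal W+i\mathcal W)^2\le C\langle|H(k)-b|p,p\rangle .$$
This is clear away from $\mathcal K$. Near $k_0\in\mathcal K$, let $\Pi(k)$ be the smooth spectral projection for the eigenvalues near $b$. Comparing with $e^{ik_0\cdot x}\Pi(k_0)p$ bounds the left side by
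$$C\big(|k-k_0|^2|p|_2^2+|(1-\Pi(k))p|_2^2\big).$$
Nondegeneracy bounds this by the right side, which proves (12).

Now use the elementary inequality $\big||u|^\beta-|\Psi_j|^\beta\big|\le\tau|u|^\beta+C_\tau|r_j|^\beta$ with small $\tau$, and sum over $j$. For a small solution, (12) and (8) give
$$\int B|u|^\beta\le\big(-c+C|u|_\infty^{\beta-2}\big)|u|_\beta^\beta .$$
On the other hand, (3) gives $0<3\int B|u|^\beta+o(1)|u|_\beta^\beta$ as $|u|_\infty\to0$. These two inequalities are incompatible when $|u|_\infty$ is small. ∎

## 6. Proof of Theorem 3

**(a)** Let
$$\phi(t)=\int_0^{|t|}s(1+\cos\log s)\,ds,\qquad F(t)=\tfrac12t^2\phi(t).$$
Then $\phi\asymp t^2$, $f=O(|t|^3)$ is $C^1$, and $G=\frac14t^3\phi'\ge0$. The function $\phi$ is strictly increasing on $(0,\infty)$, and $\phi'(t_j)=0$ at $t_j=e^{-(2j+1)\pi}$.

Take $\varepsilon=\phi(t_j)$. An $H^1$ solution satisfies $u'^2=u^2(\varepsilon-\phi(u))$, so $(u,u')=(\pm t_j,0)$ at a maximum of $|u|$. This point is an equilibrium, because $f(t_j)=\varepsilon t_j$. Hence $u$ is constant, a contradiction.

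**(b)** We take $f=t^3+g(x,t)$, where $g$ is smooth, $1$-periodic in $x$, odd in $t$, and $|g|\le\tau_0|t|^3$. For a small absolute constant $\tau_0$, (T) holds with $\alpha=3$ and $p=\beta=4$. With $\lambda=1-\nu^2$, the equation is
$$u''=\nu^2u-u^3-g(x,u).$$
Let $\mathcal S$ be the set of solutions $(\nu,u)$ with $\nu>0$ and $0\ne u\in H^1$. Convergence in $\mathcal S$ implies uniform convergence of $u$, $u'$ and $u''$. Put
$$h=\tfrac12u'^2-\tfrac12\nu^2u^2+\tfrac14u^4,\qquad\text{so that}\quad h'=-g(x,u)u',\quad h(\pm\infty)=0 .$$

*Step 1: a locally constant invariant.* Wherever $|u|\le\nu/2$,
$$(uu')'\ge u'^2+\tfrac12\nu^2u^2>0.\tag{13}$$
Since $uu'\to0$ at $\pm\infty$, there is a first point $\xi$ with $|u(\xi)|=\nu/2$, and $uu'>0$ on $(-\infty,\xi]$. Replacing $u$ by $-u$ if necessary, assume that $u(\xi)>0$.

Let $U_\nu(s)=\sqrt2\,\nu\operatorname{sech}(\nu s)$, and define $x_0>\xi$ by $U_\nu(\xi-x_0)=\nu/2$. We have $|h(\xi)|\le\tau_0\nu^4$. By Gronwall's inequality, $\nu^{-1}u(x_0+y/\nu)$ is $O(\tau_0)$-close in $C^1$ to $\sqrt2\operatorname{sech}y$ on a fixed large interval. Hence $u$ stays below $3\nu/2$ until it first returns to $\nu/2$, at a point $\xi'$ where $u'<0$. The numbers $\xi$, $x_0$ and $\xi'$ are continuous on $\mathcal S$.

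Let $T$ be the first zero of $uu'$ after $\xi'$, with $T=\infty$ if there is none. Define the *type* of $(\nu,u)$ to be $\operatorname{sign}h(T)\in\{-1,0,1\}$. The type is locally constant on $\mathcal S$:

- If $T<\infty$, exactly one of $u(T)$ and $u'(T)$ vanishes, and $|u(T)|<\nu/2$. So $h(T)\neq0$. By (13), $T$ is a simple zero of $uu'$, and it persists under perturbation.
- If $T=\infty$, then $u$ is positive and strictly decreasing on $[\xi',\infty)$. By uniform convergence, each nearby solution satisfies $|u|<\nu/2$ after its own point $\xi'$. There $uu'$ increases strictly to $0$ by (13), so again $T=\infty$.

*Step 2: a Melnikov function that is positive along a periodic curve.* Let $\nu_j=4^{-j}$ and $I_j=(\nu_j,1.3\nu_j)$. Consider
$$g_j(x,t)=\gamma_1(t)\sin2\pi x+\rho\,\gamma_2(t)\sin4\pi x,$$
where $\gamma_1,\gamma_2$ are smooth, odd, and supported in $\pm I_j$. Let $s_\nu(t)=\nu^{-1}\operatorname{arccosh}(\sqrt2\nu/t)$. For $|\nu/\nu_j-1|\le0.01$, the substitution $t=U_\nu$ gives
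$$m_j(x_0,\nu):=-\int g_j(x,U_\nu(x-x_0))\,U_\nu'(x-x_0)\,dx=A_1(\nu)\cos2\pi x_0+\rho A_2(\nu)\cos4\pi x_0,$$
where $A_k(\nu)=2\int_{I_j}\gamma_k(t)\sin(2\pi ks_\nu(t))\,dt$.

At $\nu=\nu_j$, the functions $\sin(2\pi s_\nu(t))$ and $\partial_\nu\sin(2\pi s_\nu(t))$ are analytic and not identically zero on $(0,\sqrt2\nu_j)$. As $t\uparrow\sqrt2\nu_j$, the first is bounded and the second is not. They are therefore linearly independent on $I_j$. So we can choose $\gamma_1$ and $\gamma_2$ with
$$A_1(\nu_j)=0,\qquad A_1'(\nu_j)=1,\qquad A_2(\nu_j)=-1 .$$
On the curve $\nu=n_j(x_0):=\nu_j+2\rho\cos2\pi x_0$ we then have
$$m_j=\rho\,(2\cos^22\pi x_0-\cos4\pi x_0)+O(\rho^2)=\rho+O(\rho^2).$$
Fix $\rho=\rho_j\in(0,\nu_j/200)$ so that $m_j\ge\rho_j/2$ on this curve.

*Step 3: the nonlinearity.* Set $g=\sum_{j\ge1}(-1)^j\tau_jg_j$. Choose the $\tau_j>0$ successively, so small that $g\in C^\infty$, $|g|\le\tau_0|t|^3$, and $\sum_{i>j}\tau_i|g_i|_\infty\le\tau_j^2$ for all $j$.

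Consider a solution with $\nu=n_j(x_0)$. On $(-\infty,T)$ we have $0<u<3\nu/2$, so the terms $g_i$ with $i<j$ vanish along it. On $(-\infty,\xi]$ and on $[\xi',T)$, the function $u$ is monotone and $g_j(x,u)=0$. These two intervals therefore contribute $O(\tau_j^2)$ to $h(T)$.

On $[\xi,\xi']$, Gronwall's inequality shows that $u$ is $O(\tau_j)$-close in $C^1$ to $U_\nu(\cdot-x_0)$. Hence
$$h(T)=(-1)^j\tau_j\,m_j(x_0,\nu)+O(\tau_j^2),$$
with a constant depending only on $j$ and $g_j$. We also require each $\tau_j$ to be so small that the first term dominates. Then every solution with $\nu=n_j(x_0)$ has type $(-1)^j$.

Finally, suppose that $\mathcal C\subset\mathcal S$ is connected and $\inf_{\mathcal C}\nu=0$. For all large $j$, the continuous function $\nu-n_j(x_0)$ takes both signs on $\mathcal C$, so it vanishes somewhere on $\mathcal C$. Thus $\mathcal C$ contains solutions of both types $+1$ and $-1$. This contradicts Step 1. ∎

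## 7. Proof of Theorem 4

We use two known results.

1. Under (T), for $\lambda\in(a,b)$ and $\zeta\in Z\setminus\{0\}$, problem (1) has a solution with $E_\lambda(u)\le\sup_{Y+\mathbb R_+\zeta}E_\lambda$. See [KS] and [T, §2].
2. The projection onto $Z$ maps $H^1\cap L^r$ into itself for $1\le r\le\infty$ [T, Appendix A].

All constants below are independent of $\lambda$.

*Step 1: bounded energy and amplitude.* Fix $0\neq\zeta\in Z\cap L^1\cap L^\infty$. By (T), $F\ge0$ everywhere and $F\ge c|t|^\alpha$ for large $|t|$. For $v=y+s\zeta$ with $y\in Y$ and $s\ge0$, it follows that
$$s|\zeta|_2^2=\int v\zeta\le C+C\Big(\int F(x,v)\Big)^{1/\alpha}.$$
Hence $E_\lambda(v)\le Cs^2-\int F(x,v)\le C$. So for each $\lambda\in(a,b)$ there is a solution $u$ with
$$\alpha\int F(x,u)\le\int uf(x,u)\le C .$$

This bounds the $L^2$ norms of $u$ on unit cubes. Testing the equation with $\chi^2u$, for cutoff functions $\chi$, bounds the $H^1$ norms on unit cubes. The usual subcritical bootstrap gives $|u|_\infty\le C$. Therefore (E) applies, and
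$$|f(\cdot,u)|_2^2\le C\int uf(x,u)\le C.\tag{14}$$

This bounds $u$ in $H^1$ for $\lambda$ in compact subsets of $(a,b)$. Near $b$ we use Theorem 1(c). It remains to treat $a\le\lambda\le a+\gamma$, where $\gamma=(b-a)/2$. Assume first that $\lambda>a$.

*Step 2: $u$ is small outside boundedly many cells.* Choose $\delta>0$ such that $|f|\le\gamma|t|/4$ and $F\ge B|t|^\beta$ for $|t|\le\delta$. Note that $F(x,t)>0$ whenever $B(x)>0$ and $t\ne0$.

By compactness, using (E) and (U), every lattice cell on which $\max|u|\ge\delta$ contributes at least a fixed $\kappa>0$ to $\int F(x,u)$. The union $S$ of these cells and $Q$ therefore consists of boundedly many cells. Put $D=\operatorname{dist}(\cdot,S)$.

*Step 3: a weighted estimate.* Since $\sigma(H-\lambda)\cap(0,\gamma)=\emptyset$,
$$\langle(H-\lambda)v,v\rangle\le\gamma^{-1}|(H-\lambda)v|_2^2\qquad(v\in H^2).\tag{15}$$
Let $w$ be a mollification, at scale $\frac12$, of $\min\{(D-1)_+,R\}$. It vanishes on $S$, and $|\nabla w|+|\Delta w|\le C$ independently of $R$. Apply (15) to $v=wu$. Using $f^2\le\frac\gamma4uf$ outside $S$, we get
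$$\int w^2uf+\int|\nabla w|^2u^2\le\frac2\gamma\int w^2f^2+C|u|_2^2\le\frac12\int w^2uf+C|u|_2^2 .$$
Letting $R\to\infty$ yields
$$\int(1+D)^2B|u|^\beta\le C(1+|u|_2^2).$$
Since $4/(\beta-2)>N$, we have $\int(1+D)^{-4/(\beta-2)}\le C$. Hölder's inequality now gives
$$\int Bu^2\le C(1+|u|_2^2)^{2/\beta}.\tag{16}$$

*Step 4: the $L^2$ bound.* Uniformly for $\lambda\in[a,b]$,
$$|v|_2^2\le C\Big(\int Bv^2+|(H-\lambda)v|_2^2\Big)\qquad(v\in H^2).\tag{17}$$
By the Floquet decomposition, it suffices to prove this for $H(k)$, uniformly in $k$. If that failed, compactness would give a nonzero eigenfunction of some $H(k)$ vanishing on $\{B>0\}$, contrary to (U).

Combining (14), (16) and (17) gives $|u|_2^2\le C(1+|u|_2^2)^{2/\beta}$. Since $\beta>2$, it follows that $\|u\|_{H^1}\le C$.

*Step 5: the endpoint.* We have $|u|_\infty>\delta$. Otherwise (15) would give $\int uf\le\frac14\int uf$, so $f(x,u)=0$ and hence $u=0$.

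Translate a maximum point of $|u|$ into $Q$ and let $\lambda\downarrow a$. By (E), a subsequence converges locally uniformly to a nonzero solution at $\lambda=a$. This solution satisfies the same $H^1$ bound. ∎
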